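\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{hyp}[tm]{Hypothesis}
\newtheorem{rmk}[tm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Pbar}{\overline{P}}
\newcommand{\Picbar}{\operatorname{\overline{P}ic}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ab}{\operatorname{Ab}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pro}{\operatorname{pr}}
\newcommand{\Root}{\operatorname{Root}}

\title{The universal sheaf inverts the Abel map on first homology}
\author{Claude}
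\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X^+$ be the one point compactification of a smooth nonproper curve $X$.
Kass and Wickelgren proved that the Abel map from $X^+$ to its compactified
Picard scheme induces Poincar\'e duality on first homology. We give a short
proof of their theorem.

The Chern class of the universal sheaf defines a map from the homology of the
compactified Picard scheme to the cohomology of $X$. Its composite with the Abel
map is minus the duality isomorphism, because the Abel map classifies the ideal
of the diagonal. A count of generators then shows that both maps are bijective.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we give a short proof of a theorem of Kass and Wickelgren
\cite{KW} about the Abel map of a singular curve. The theorem has a classical
model. For a smooth projective curve, multiplication by integers on the Jacobian
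identifies the first homology of the Jacobian with the first cohomology of the
curve, and under this identification the Abel map induces Poincar\'e duality
\cite[Dualit\'e, Section~3]{SGA4h}.

For a nonproper curve $X$, duality relates the cohomology of $X$ to the homology
of its one point compactification $X^+$. The curve $X^+$ is usually singular,
and its Abel map takes values in a compactified Picard scheme. That scheme has
no group law, but it still has a universal sheaf, and our proof is built on this
sheaf.

\subsection{The main result}
Let $X$ be a smooth, geometrically integral, nonproper curve over a field $k$.
Let $\Xt$ be its normal projective model, and give $D=\Xt-X$ the reduced
structure. We make the same assumption as \cite{KW}.

\begin{hyp}\label{hyp}
The curve $\Xt$ is smooth over $k$, and $D$ is \'etale over $k$.
\end{hyp}

Let $f\colon \Xt\to X^+$ collapse $D$ to a rational point $x_0$
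\cite[Th\'eor\`eme~5.4]{Fer}, so that $\cO_{X^+}\subset f_*\cO_{\Xt}$ consists
of the functions whose restriction to $D$ lies in $k$. The compactified Picard
scheme $\Picbar^{-1}X^+$ is the closure of the locus of line bundles in the
moduli scheme of rank $1$, torsion-free sheaves of degree $-1$ on $X^+$. The
Abel map $\Ab\colon X^+\to\Picbar^{-1}X^+$ sends a point to its ideal sheaf.

Let $R$ be $\Z/\ell^n$ or $\Z_\ell$, where $\ell$ is a prime invertible in $k$.
We have $\rH^i(X^+_{\kbar},R)=\rH^i_c(X_{\kbar},R)$ for $i\geq 1$, and
Poincar\'e duality \cite[VI, Corollary~11.2]{Mil} is the isomorphism
$\wp\colon \rH_1(X^+_{\kbar},R)\to \rH^1(X_{\kbar},R(1))$ determined by
\begin{equation}\label{eq:PD}
 \Tr(a\cup\wp(\lambda))=\langle\lambda,a\rangle
 \qquad\text{for all } a\in \rH^1(X^+_{\kbar},R).
\end{equation}

\begin{tm}[Kass--Wickelgren]\label{thm:main}
Under Hypothesis~\ref{hyp}, there is an explicit $\Gal(\kbar/k)$-equivariant
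isomorphism
$\sigma\colon \rH^1(X_{\kbar},R(1))\to \rH_1(\Picbar^{-1}X^+_{\kbar},R)$ such that
\[
 \sigma^{-1}\circ \rH_1(\Ab)=-\wp .
\]
\end{tm}

We prove this as Theorem~\ref{thm:tau}. Proposition~\ref{prop:compare} shows
that our $\sigma$ is given by the recipe of \cite{KW}.

\subsection{What the proof needs about $\Picbar X^+$}
The only earlier proof that we know is the one in \cite{KW}. It represents a
presentation functor, classifies presentations by partial normalizations, and
describes $\Picbar^{-1}X^+$ as a pushout up to universal homeomorphism. It then
constructs $\sigma$ from a fundamental groupoid, shows that $\sigma$ is
bijective by a Mayer--Vietoris sequence developed for the purpose, and computes
$\rH_1(\Ab)$ by lifting the Abel map to the presentation scheme.

We construct the map in the opposite direction. Over $\kbar$, the universal
sheaf restricts to a line bundle $\cI$ on $\Picbar^{-1}X^+\times X$, and slant
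product with $-c_1(\cI)$ is a homomorphism
\[
 \tau\colon \rH_1(\Picbar^{-1}X^+_{\kbar},R)\to \rH^1(X_{\kbar},R(1)).
\]
The Abel map pulls $\cI$ back to the ideal of the diagonal, and the class of the
diagonal expresses Poincar\'e duality. Hence $\tau\circ\rH_1(\Ab)=-\wp$. This
step uses nothing about the structure of $\Picbar^{-1}X^+$.

In particular $\tau$ is surjective. Its target is free of rank $2g+b-1$, where
$g$ is the genus of $\Xt$ and $b=\#D(\kbar)$. So we do not have to compute the
source of $\tau$. It is enough to generate it by $2g+b-1$ elements, and then we
can put $\sigma=\tau^{-1}$. The generators come from a projective bundle over
the Jacobian of $\Xt$ that maps onto $\Picbar^{-1}X^+$. We need only the
set-theoretic fibers of this map, and these are found from the remark that a
sheaf is the sum of any two distinct subsheaves of colength one. The argument is
the same in every genus.

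\subsection{Connections with autoduality and other earlier work}
The plan of finding a one-sided inverse first has a precedent in the autoduality
theorem of Esteves--Gagn\'e--Kleiman for curves with double points \cite{EGK}.
They use the universal sheaf and the determinant of cohomology to split the map
induced by $\Ab$ on $\Pic^0$, and then prove injectivity with a presentation
scheme. K\"unneth components of universal Chern classes are a standard tool for
moduli of bundles, as in Atiyah--Bott \cite{AB}.

Our projective bundle is the presentation scheme of \cite[Section~3]{KW}, though
we never use the functor it represents. For a node it goes back to Oda--Seshadri
\cite{OS} and Altman--Kleiman \cite{AK90}; see also Bhosle \cite{Bho}.
Lemma~\ref{lem:fibers} is a weak form of the structure theorem in \cite{KW},
with a direct proof. The computation with the diagonal in
Lemma~\ref{lem:diagonal} is that of Deligne
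\cite[Dualit\'e, Proposition~3.4]{SGA4h}, as adapted to open curves in
\cite[Section~7]{KW}. Lemma~\ref{lem:roots} is a version for arbitrary families
of \cite[Dualit\'e, Proposition~3.2]{SGA4h}. We prove all three lemmas, and we
assume no result of \cite{KW}.

\subsection{Concluding remarks}
The sign deserves a comment. There are two opposite ways to assign a class in
$\rH^1$ to a torsor, and ours is recorded below. Reversing it negates $c_1$, the
class of a point (hence $\Tr$), and the pairing $\langle-,-\rangle$. Therefore
$\wp$ and $\tau$ do not change, and Theorem~\ref{thm:main} holds with the same
$\sigma$ under either choice. The recipe of \cite{KW} is phrased in terms of
torsors, and the choice is not written out there. Read with our convention, the
recipe gives $\sigma$. Read with the opposite convention, it gives $-\sigma$.

Section~\ref{sec:bundle} constructs the projective bundle, and
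Section~\ref{sec:generators} produces the generators. The proof of
Theorem~\ref{thm:main} is completed in Section~\ref{sec:duality}.
Section~\ref{sec:compare} serves only to compare the two definitions of
$\sigma$.

\section*{Conventions}

The formation of $X^+$ and $\Picbar^{-1}X^+$ commutes with field extension, and
Hypothesis~\ref{hyp} says that $\Xt_{\kbar}$ is smooth and $D_{\kbar}$ is
reduced. From now on we work over $\kbar$ and omit it from the notation. A
\textbf{point} is a closed point, and a \textbf{path} is an isomorphism of fiber
functors on finite \'etale covers. We put
\[
 \Pbar=\Picbar^{-1}X^+,\qquad N=\ell^n,\qquad \Lambda=\Z/N,\qquad
 H=\rH^1(X,\mu_N).
\]

For connected $S$, the group $\rH_1(S,R)$ is the abelianized pro-$\ell$
fundamental group tensored with $R$. The pairing $\langle\lambda,a\rangle$ is
the \textbf{monodromy} along $\lambda$ of the torsor with class $a$, that is,
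the element by which $\lambda$ translates the fiber.

A torsor with local sections $w_i$ has the class of the \v{C}ech cocycle
$w_i-w_j$. A line bundle is identified with its torsor of frames, and $c_1$ is
the boundary map of the Kummer sequence. The trace satisfies
$\Tr c_1(\cO_{X^+}(x))=1$ for $x\in X$. As usual, $(\delta z)_{ij}=z_j-z_i$ and
$a\times u=\pro_1^*a\cup\pro_2^*u$.

We use the following standard facts.
\begin{enumerate}
\item[(A)] Rank $1$, torsion-free sheaves $I$ of a given degree
$\chi(I)-\chi(\cO)$ on an integral projective curve have a projective moduli
scheme with a universal sheaf. Every flat family over a scheme $S$ is, up to
tensoring with a line bundle from $S$, the pullback of the universal sheaf along
a unique morphism \cite{AK80,AK79}. See \cite[(2.1)]{EGK} for a summary.

\item[(B)] A projective bundle $E$ over an abelian variety of dimension $g$ has
$\rH_1(E,\Lambda)\cong\Lambda^{2g}$ \cite[X, Corollaire~1.4]{SGA1},
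\cite[Section~18]{Mum}.

\item[(C)] The affine curve $X$ has no cohomology in degrees above $1$, and $H$
is free of rank $m=2g+b-1$ by the Gysin sequence
$0\to \rH^1(\Xt,\mu_N)\to H\to\Lambda^{b}\to\Lambda\to0$
\cite[VI, Sections~5 and~7]{Mil}. We fix a basis $u_1,\dots,u_m$ of $H$.

\item[(D)] For a constructible sheaf of $\Lambda$-modules $F$ on a scheme $S$ of
finite type, the cross product is an isomorphism
\[
 \rH^i(S,F(1))\oplus\bigl(\rH^{i-1}(S,F)\otimes H\bigr)
 \cong \rH^i(S\times X,\pro_1^*F(1)).
\]
This is the K\"unneth formula \cite[Th.\ finitude, Corollaire~1.11]{SGA4h}
combined with (C).
\end{enumerate}

\section{Construction of a parameter space for $\Picbar X^+$}\label{sec:bundle}

Here we write each sheaf in $\Pbar$ in terms of a line bundle on $\Xt$, and we
find when this can be done in more than one way.

\begin{df}
Let $M$ be a line bundle on $\Xt$, and let $W$ be a line in the vector space
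$M|_D=\bigoplus_{x\in D}M|_x$. Define $I(M,W)\subset f_*M$ to be the subsheaf of
sections whose restriction to $D$ lies in $W$.
\end{df}

The sheaf $I(M,W)$ is a rank $1$, torsion-free $\cO_{X^+}$-module. It contains
$f_*M(-D)$ with quotient $W$, and it has colength $b-1$ in $f_*M$. Taking
$M=\cO_{\Xt}$ and $W$ the line of constants gives $\cO_{X^+}$. Comparing Euler
characteristics, we get $\deg I(M,W)=\deg M$.

Let $\mathcal M$ be a universal line bundle on $\Pic^{-1}\Xt\times\Xt$. Let
$E\to\Pic^{-1}\Xt$ be the projective bundle of lines in
$\mathcal V=\bigoplus_{x\in D}\mathcal M|_{\Pic^{-1}\Xt\times\{x\}}$, and let
$\mathcal W\subset\mathcal V_E$ be the tautological line bundle. The points of
$E$ are the isomorphism classes of pairs $(M,W)$ with $\deg M=-1$. On
$E\times X^+$, restriction to $D$ gives a surjection
\[
 (1\times f)_*\mathcal M_E\longrightarrow \mathcal V_E/\mathcal W,
\]
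where the target is placed along $E\times\{x_0\}$. Both sheaves are flat over
$E$, and direct image under the finite map $f$ commutes with base change. So the
kernel is a flat family with fibers $I(M,W)$. By (A), it defines a morphism $q$
from $E$ to the moduli scheme of sheaves on $X^+$.

For each $x\in D$, the summand of $\mathcal V$ indexed by $x$ gives a morphism
\[
 s_x\colon \Pic^0\Xt\to E,\qquad L\mapsto\bigl(L(-x),\,L(-x)|_x\bigr).
\]
The composite $q\circ s_x$ is $L\mapsto f_*L(-D)$, so it is independent of $x$.

\begin{lm}\label{lem:fibers}
The image of $q$ is $\Pbar$. If two distinct points of $E$ have the same image,
then they are $s_x(L)$ and $s_y(L)$ for some $L\in\Pic^0\Xt$ and $x,y\in D$.
\end{lm}

\begin{proof}
Suppose that $W$ is spanned by a vector with no zero coordinate. A section of
$M$ lifting this vector trivializes $M$ near $D$, and it identifies $I(M,W)$
with $\cO_{X^+}$ near $x_0$. So $I(M,W)$ is a line bundle. Conversely, a line
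bundle $I$ on $X^+$ equals $I(f^*I,I|_{x_0})$, as one sees by trivializing it
near $x_0$. Thus $q$ maps a dense open subset of the projective variety $E$ onto
the locus of line bundles, and hence $q(E)=\Pbar$.

Now suppose that $I(M,W)\cong I(M',W')$. The isomorphism identifies the generic
fibers of $M$ and $M'$. We regard all our sheaves as subsheaves of this common
generic fiber, so that $I(M,W)$ and $I(M',W')$ are the same sheaf $I$. It
contains both $f_*M(-D)$ and $f_*M'(-D)$ with colength one.

If these two subsheaves are equal, then $M=M'$ and $W=I/f_*M(-D)=W'$. If they
are not, then their sum is $I$, so $I$ is an $f_*\cO_{\Xt}$-module. The line $W$
is then an $\cO_D$-submodule of $M|_D$, which means that $W=M|_x$ for some
$x\in D$. Likewise $W'=M'|_y$ for some $y\in D$. Therefore
$f_*M(x-D)=I=f_*M'(y-D)$, and we may take $L=M(x)=M'(y)$.
\end{proof}

\section{Generators for the homology of $\Picbar X^+$}\label{sec:generators}

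Here we bound $\rH_1(\Pbar,\Lambda)$ from above. For $x\in D$, put
$e_x=s_x(\cO_{\Xt})$. These points of $E$ all lie over the point
$e=f_*\cO_{\Xt}(-D)$ of $\Pbar$. A path $\gamma$ in $E$ from $e_x$ to $e_y$
therefore maps to a loop, which has a class $[q\gamma]\in\rH_1(\Pbar,\Lambda)$.

\begin{pr}\label{prop:generators}
The classes $[q\gamma]$ generate $\rH_1(\Pbar,\Lambda)$, and this group has at
most $N^{2g+b-1}$ elements.
\end{pr}

\begin{proof}
Let $G$ be the subgroup generated by these classes. Fix $x\in D$, and choose a
path $\gamma_y$ from $e_x$ to $e_y$ for each $y\in D-\{x\}$. Every $\gamma$ is a
composite of these paths, their inverses, and a loop at $e_x$. So $G$ is
generated by the image of $\rH_1(E,\Lambda)$ and the $b-1$ classes
$[q\gamma_y]$. By (B), it has at most $N^{2g+b-1}$ elements.

In particular $G$ is closed. If the profinite $\Lambda$-module
$\rH_1(\Pbar,\Lambda)/G$ were nonzero, it would have a nonzero continuous
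homomorphism to $\Lambda$. It therefore suffices to show that a $\Lambda$-torsor
$T\to\Pbar$ whose monodromy vanishes on $G$ is trivial.

Choose a point $t_0\in T$ over $e$. Since the loops at $e_x$ have zero
monodromy, $q$ lifts to a morphism $t\colon E\to T$ with $t(e_x)=t_0$. Since
$q\gamma_y$ has zero monodromy, $t(e_y)=t_0$ for every $y\in D$. The morphisms
$t\circ s_y$ are thus lifts of one morphism $\Pic^0\Xt\to\Pbar$, and they agree
at the origin. They are equal because $\Pic^0\Xt$ is connected.

By Lemma~\ref{lem:fibers}, the set $t(E)$ has exactly one point over each point
of $\Pbar$. It is closed because $E$ is proper. Its finitely many translates
under $\Lambda$ partition $T$, so it is also open. Hence $t(E)\to\Pbar$ is an
\'etale cover of degree one, and $T$ is trivial.
\end{proof}

\section{The universal sheaf gives Poincar\'e duality}\label{sec:duality}

Here we define $\tau$ and prove Theorem~\ref{thm:main}.

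\begin{df}\label{df:slant}
Let $S$ be a connected projective scheme, and let $\cL$ be a line bundle on
$S\times X$. By (D), there are unique classes $\eta\in\rH^2(S,\mu_N)$ and
$a_r\in\rH^1(S,\Lambda)$ with
\begin{equation}\label{eq:kunneth}
 -c_1(\cL)=\eta\times1+\sum_r a_r\times u_r .
\end{equation}
The \textbf{slant product} with $-c_1(\cL)$ is the homomorphism
\[
 \tau_{\cL}\colon\rH_1(S,\Lambda)\to H,\qquad
 \lambda\mapsto\sum_r\langle\lambda,a_r\rangle\,u_r .
\]
\end{df}

The map $\tau_\cL$ is independent of the basis of $H$. It does not change when
$\cL$ is tensored with a line bundle from $S$, since that affects only $\eta$.
For a morphism $\phi\colon S'\to S$, we have
$\tau_{(\phi\times1)^*\cL}=\tau_\cL\circ\rH_1(\phi)$.

Let $\cI$ be the restriction of a universal sheaf to $\Pbar\times X$. It is flat
over $\Pbar$, and its fibers are invertible because $X$ is smooth, so it is a
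line bundle. Set $\tau=\tau_{\cI}$. By (A), this map does not depend on the
choice of universal sheaf.

\begin{tm}\label{thm:tau}
The map $\tau\colon\rH_1(\Pbar,\Lambda)\to H$ is an isomorphism, and
$\tau\circ\rH_1(\Ab)=-\wp$. It commutes with $\Gal(\kbar/k)$ and with reduction
from $\Z/\ell^{n+1}$ to $\Z/\ell^n$. Thus Theorem~\ref{thm:main} holds with
$\sigma=\tau^{-1}$ for $R=\Z/\ell^n$, and with $\sigma=\varprojlim_n\tau^{-1}$
for $R=\Z_\ell$.
\end{tm}

The proof needs one lemma. Let $\iota\colon X\to X^+$ be the inclusion, and let
$\Delta\subset X\times X$ be the diagonal. As the graph of $\iota$, it is closed
in $X^+\times X$, and so it is a Cartier divisor there.

\begin{lm}\label{lem:diagonal}
For the line bundle $\cO(-\Delta)$ on $X^+\times X$, we have
$\tau_{\cO(-\Delta)}=-\wp$.
\end{lm}

\begin{proof}
The class $c_1(\cO(\Delta))$ vanishes off $\Delta$, so it lifts to a class with
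support in $\Delta$. The sheaves $\mu_N$ and $\pro_1^*\iota_!\mu_N$ agree on the
neighborhood $X\times X$ of $\Delta$. By excision, $c_1(\cO(\Delta))$ is
therefore the image of a class $d\in\rH^2(X^+\times X,\pro_1^*\iota_!\mu_N)$
that comes from cohomology with support in $\Delta$. By (D),
\[
 d=\eta\times1+\sum_r a_r\times u_r,\qquad
 \eta\in\rH^2_c(X,\mu_N),\quad a_r\in\rH^1_c(X,\Lambda).
\]
Viewed on $X^+$, these are the classes in \eqref{eq:kunneth} for
$\cL=\cO(-\Delta)$. Restriction to $X^+\times\{x\}$ gives
$\eta=c_1(\cO_{X^+}(x))$, so $\Tr\eta=1$.

The coefficients of $d$ are extended by zero from $X\times X$, so $d$ can be
multiplied by any class on $X\times X$. Since $d$ is supported in $\Delta$, the
product depends only on the restriction of that class to $\Delta$
\cite[Cycle, 1.2]{SGA4h}. The two projections agree on $\Delta$, so
$d\cup\pro_1^*u=d\cup\pro_2^*u$ for every $u\in H$. Expand both sides, using the
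vanishing of $\rH^3_c(X)$ and $\rH^2(X)$. The result is
\[
 -\sum_r(a_r\cup u)\times u_r=\eta\times u
 \qquad\text{in }\rH^2_c(X,\mu_N)\otimes H,
\]
where the sign arises from moving $u$ past $u_r$. Applying $\Tr\otimes1$ gives
$\sum_r\Tr(a_r\cup u)\,u_r=-u$. For $u=\wp(\lambda)$, the left side is
$\tau_{\cO(-\Delta)}(\lambda)$ by \eqref{eq:PD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
The Abel map classifies the ideal of the diagonal of $X^+\times X^+$. Hence
$(\Ab\times1)^*\cI$ is $\cO(-\Delta)$ tensored with a line bundle from $X^+$,
and Lemma~\ref{lem:diagonal} gives
\[
 \tau\circ\rH_1(\Ab)=\tau_{\cO(-\Delta)}=-\wp .
\]
Since $\wp$ is bijective, $\tau$ is surjective. Its target has $N^{2g+b-1}$
elements by (C), and its source has at most that many by
Proposition~\ref{prop:generators}. So $\tau$ is bijective.

It follows that $\rH_1(\Ab)$ is bijective and that
$\tau=-\wp\circ\rH_1(\Ab)^{-1}$. Both $\wp$ and $\rH_1(\Ab)$ commute with the
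Galois action and with reduction of coefficients, so $\tau$ does too. Finally,
the groups and maps for $R=\Z_\ell$ are the inverse limits of those for
$R=\Z/\ell^n$.
\end{proof}

\section{The isomorphism $\sigma$ via roots of line bundles}\label{sec:compare}

Here we check that $\tau^{-1}$ is given by the recipe of Kass and Wickelgren. A
\textbf{root} of a line bundle $\cL$ on a scheme $Y$ is a line bundle $K$ with
an isomorphism $K^{\otimes N}\cong\cL$. A root of $\cO_Y$ determines the
$\mu_N$-torsor of its sections with $N$th power $1$, and this identifies the
isomorphism classes of such roots with $\rH^1(Y,\mu_N)$. If $\cL$ has a root,
then tensor product is a simply transitive action of this group on the
isomorphism classes of roots of $\cL$.

Let $\gamma$ be a path in $E$ from $e_x$ to $e_y$. Pull back multiplication by
$N$ on $\Pic^0\Xt$ along the map $(M,W)\mapsto M(x)$. This gives a finite
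\'etale cover $E'\to E$, whose points are the triples $(M,W,L)$ with
$L^{\otimes N}\cong M(x)$. Transport along $\gamma$ takes $(e_x,\cO_{\Xt})$ to a
point $(e_y,L_\gamma)$ with $L_\gamma^{\otimes N}\cong\cO_{\Xt}(x-y)$. Thus
$L_\gamma|_X$ is a root of $\cO_X$. Let $\theta(\gamma)\in H$ be its class. The
map constructed in \cite[Sections~5 and~6]{KW} is defined by the rule
\begin{equation}\label{eq:recipe}
 \theta(\gamma)\longmapsto[q\gamma],
\end{equation}
and by the limit of this rule for $R=\Z_\ell$.

\begin{pr}\label{prop:compare}
We have $\tau([q\gamma])=\theta(\gamma)$ for every $\gamma$. Consequently
$\sigma=\tau^{-1}$ is the unique homomorphism that satisfies \eqref{eq:recipe}.
\end{pr}

To prove this, we express the slant product as a monodromy. For $S$ and $\cL$ as
in Definition~\ref{df:slant}, let $\Root(\cL)$ be the \'etale sheaf on $S$
associated to
\[
 U\longmapsto\{\text{isomorphism classes of roots of }\cL|_{U\times X}\}.
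\]
By (D), the sheaf associated to $U\mapsto\rH^1(U\times X,\mu_N)$ is the constant
sheaf $H$. So $\Root(\cL)$ is an $H$-torsor as soon as it has sections locally.
Tensoring $\cL$ with a line bundle from $S$ leaves $\Root(\cL)$ canonically
unchanged, because two local trivializations of that bundle differ by a unit,
which is \'etale locally an $N$th power.

\begin{lm}\label{lem:roots}
The sheaf $\Root(\cL)$ is an $H$-torsor with monodromy $\tau_\cL$.
\end{lm}

\begin{proof}
After tensoring with a line bundle from $S$, we may assume that $\cL$ is trivial
on $S\times\{x\}$ for some $x\in X$. Then $\eta=0$ in \eqref{eq:kunneth}. Let
$A_r$ be the $\Lambda$-torsor on $S$ with class $a_r$. The basis $(u_r)$ makes
$A=\prod_rA_r$ an $H$-torsor with monodromy $\tau_\cL$, so it suffices to give
an $H$-equivariant map $A\to\Root(\cL)$.

Since $S\times X$ is quasi-projective, its \'etale cohomology and boundary maps
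can be computed with \v{C}ech cochains \cite[III, Theorem~2.17]{Mil}. We write
$\mathbb G_m$ additively. Choose an \'etale cover of $S\times X$ on which $\cL$
is given by a cocycle $Nh$ for some $\mathbb G_m$-cochain $h$, each
$\pro_2^*u_r$ is given by a cocycle $\beta_r$, and each $\pro_1^*A_r$ has local
sections $w_{r,i}$. Put $(\alpha_r)_{ij}=w_{r,i}-w_{r,j}$. The cocycle
$\delta h$ represents $c_1(\cL)$. By \eqref{eq:kunneth}, we may refine the cover
and change $h$ by a $\mu_N$-cochain so that
\[
 \delta h=-\sum_r\alpha_r\cup\beta_r .
\]

Let $(t_r)$ be a section of $A$ over $U$. On the induced cover of $U\times X$,
the $\Lambda$-valued $0$-cochain $z_{r,i}=t_r-w_{r,i}$ satisfies
$\delta z_r=\alpha_r$. Therefore
\[
 h+\sum_r z_r\cup\beta_r
\]
is a cocycle. Its $N$th multiple is $Nh$, so it defines a root of
$\cL|_{U\times X}$. Replacing $t_r$ by $t_r+n_r$, with $n_r\in\Lambda$, adds
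$\sum_r n_r\beta_r$ to this cocycle. That translates the root by
$\sum_r n_ru_r$, so we have the required equivariant map.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Let $T=\Root(\cI)$, an $H$-torsor over $\Pbar$ with monodromy $\tau$. Pulling
back roots gives a map of torsors, so the formation of $\Root$ commutes with
pullback in $S$. In particular, the fiber of $T$ over a sheaf $I$ is the set of
classes of roots of $I|_X$. This identification is canonical, because the
automorphisms of $I$ are scalars and scalars are $N$th powers. For
$I=f_*\cO_{\Xt}(-D)$ we have $I|_X=\cO_X$, so the fiber of $T$ over $e$ is $H$.

At a point $(M,W,L)$ of $E'$, we have
\[
 L^{\otimes N}|_X\cong M(x)|_X=M|_X=I(M,W)|_X ,
\]
where the isomorphism is defined on $\Xt$ and so is unique up to a scalar. By
(A), the same relation holds between the universal families over $E'$, up to a
line bundle from $E'$. So $(M,W,L)\mapsto L|_X$ is a morphism $E'\to T$ lying
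over $q$. It sends $(e_x,\cO_{\Xt})$ to $0\in H$, and it sends $(e_y,L_\gamma)$
to $\theta(\gamma)$. Transport along paths commutes with morphisms of covers, so
the monodromy of $T$ along $q\gamma$ is $\theta(\gamma)$. This proves the first
assertion.

By Proposition~\ref{prop:generators} and Theorem~\ref{thm:tau}, the classes
$\theta(\gamma)=\tau([q\gamma])$ generate $H$. This proves the second.
\end{proof}

\begin{rmk}
When $g=0$, Kass and Wickelgren define $\sigma$ separately, by using boundary
maps to identify both groups with the degree zero part of $R^{D}$. With the
normalization of boundary maps in \cite[Sections~5 and~6]{KW}, both
$\theta(\gamma)$ and $[q\gamma]$ have boundary $y-x$. So \eqref{eq:recipe}
describes their map in this case as well.
\end{rmk}

\end{document}
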